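\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\SD}{\mathcal{S}^\infty_D}

\title{\textbf{Quadratic RBSDEs and BSDEs with one-sided growth:\\
a short proof of well-posedness by a maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Zheng (2024) on bounded solutions of quadratic backward
stochastic differential equations, with reflection (RBSDEs) and without it (BSDEs). The generator
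is restricted on one side only in $y$, its quadratic growth in $z$ has random coefficients with no
moments, and the solution takes values in $\R$ or $(0,\infty)$. The proof is built on one maximum
principle, whose bound does not depend on the coefficient of the quadratic term. Applied to the
$\theta$-difference of two solutions, it gives uniqueness in a few lines. It also supplies the
comparisons needed to construct the minimal and maximal solutions. The only result on backward
equations that we quote is the solvability of Lipschitz RBSDEs.\\\\
\textbf{Keywords:} reflected backward stochastic differential equation; quadratic growth;
one-sided growth; maximum principle; comparison theorem\\
\textbf{AMS Subject Classification:} 60H10
\end{abstract}

\section{Introduction}

The theory of scalar BSDEs whose generator $g(t,y,z)$ is quadratic in $z$ goes back to Kobylanski
\cite{K} and Lepeltier and San Mart\'in \cite{LS98}. See \cite{F} for bounded solutions under
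one-sided conditions in $y$, \cite{BH06,BH08,BEO} for unbounded solutions, and \cite{FHT} for a
unified account. Reflection on an obstacle was introduced by El Karoui et al.\ \cite{EKPPQ}, and
quadratic RBSDEs are treated in \cite{KLQT,BY,Li}. Essaky and Hassani \cite{EH11,EH13} allowed the
coefficients in the quadratic bound to be random, with no integrability in $\omega$.

In that setting Zheng \cite{Z} studied equations with values in $D=\R$ or $D=(0,\infty)$, under
the one-sided condition
\begin{equation}\label{1.1}
g(t,y,0)\le u(t)l(y)\quad\text{for }y\ge c,\qquad\text{where }
\int_0^Tu(t)\,dt<\infty,\quad \int_c^\infty\frac{dx}{l(x)}=\infty .
\end{equation}
The two theorems of that paper, \cite[Theorems 4.2 and 4.3]{Z}, concern bounded data. They give a
minimal solution of the RBSDE, a maximal bounded solution when \eqref{1.1} is extended to
$z\neq0$, and a bounded solution of the BSDE when a lower bound is added. They also give
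uniqueness under a $\theta$-domination condition, a weak form of convexity modelled on \cite{FH}.
We reprove both theorems in full, under the same numbers. The further propositions of \cite{Z},
such as those on unbounded solutions, are not discussed here.

The proof in \cite{Z}, which is the only one we know in this generality, takes existence from the
theory of generalized BSDEs with two barriers \cite{EH11,EH13}. Its maximal solution requires a
theorem of Fan \cite{F}, a BMO estimate and a chain of comparison results. For uniqueness, an
auxiliary RBSDE is solved for each $\theta\in(0,1)$, with obstacle
\begin{equation}\label{1.2}
X=\frac{Y^1-\theta Y^2}{1-\theta},
\end{equation}
where $Y^1,Y^2$ are two solutions. A local time computation shows that all the auxiliary solutions
solve one further RBSDE, and the maximal solution of that equation bounds $X$.

We replace this by a single estimate, Proposition \ref{max}. Suppose that a process is bounded
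above, ends below $c$, and above the level $c$ is a subsolution for the generator
$u(t)l(y)+\kappa|z|^2$. Then it lies below the solution of $\varphi'=-u\,l(\varphi)$,
$\varphi(T)=c$, \emph{whatever the constant $\kappa$ is}. We use this three times.
\begin{itemize}
\item \emph{Uniqueness.} If $X$ in \eqref{1.2} exceeds an upper bound of $Y^1$, then $Y^1>Y^2$,
so $Y^1$ is off the obstacle and is not being pushed. The estimate therefore applies to $X$
itself. Only $\kappa$ depends on $\theta$, and $\theta\uparrow1$ gives $Y^1\le Y^2$. No auxiliary
equation and no existence result is involved.
\item \emph{The minimal solution.} Since $\kappa$ is free, the estimate also compares solutions
of Lipschitz equations with arbitrary supersolutions. We stop the equation when its random
coefficients become large, assign it the lowest possible value at that time, and approximate the
generator from below. All the approximations increase and stay under every supersolution, so
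their limit is the minimal solution. A second barrier is never needed.
\item \emph{The maximal solution.} The estimate puts all bounded solutions under the same
$\varphi$. They form an upward directed family, and its supremum is a solution.
\end{itemize}

The tools have a long history. Bounds by a backward ODE appear in \cite{K,LS98,BH06,F}, and test
functions are used systematically in \cite{FHT}. The $\theta$-difference is due to Briand and Hu
\cite{BH08}; Bayraktar and Yao \cite{BY} applied it to RBSDEs, and theirs is the closest
precedent for our uniqueness argument. The stability argument is Kobylanski's \cite{K} (see
\cite{KLQT} for the reflected case), and so is the exponential change of variable. The
inf-convolution comes from \cite{LS97}, and related localizations are used in \cite{BH06,EH13}.
Taking a subsolution as an obstacle is an idea of \cite{EH11,BEO}, used extensively in \cite{Z}.
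The passage to the supremum is Perron's method. Our contribution is the arrangement, in which one
estimate does the work of the auxiliary equations and comparison theorems. Apart from It\^o
calculus and the Lipschitz theory of \cite{EKPPQ}, everything is proved here.

Section 2 fixes the setting and states three lemmas. Section 3 contains the two comparison
results, and Section 4 the theorems. The Appendix proves the lemmas on stability and existence.

\section{Preliminaries}

Fix $T>0$ and a $d$-dimensional Brownian motion $B$ on a complete probability space, with
augmented natural filtration $(\F_t)$. Let $D$ be an open interval. We use the following spaces.
\begin{itemize}
\item $\C_D$: continuous adapted processes on $[0,T]$ with values in $D$; and $\C:=\C_\R$.
\item $\SD$ and $L^\infty_D(\F_T)$: processes in $\C_D$, respectively $\F_T$-measurable
variables, with values in a deterministic compact subset of $D$.
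\item $\A$: nondecreasing processes in $\C$ that start at $0$.
\item $H^r_d$: progressively measurable $\R^d$-valued $\psi$ with $\int_0^T|\psi_t|^rdt<\infty$
a.s.
\item $L^1_+[0,T]$: nonnegative integrable functions on $[0,T]$; $C_+(S)$: nonnegative continuous
functions on $S$.
\end{itemize}
Relations between continuous processes hold a.s.\ for all $t$. Relations involving generators or
integrands hold $dt\times dP$-a.e. The phrase ``$dA\le0$ on $\Gamma$'' means that the measure
$1_\Gamma\,dA$ is a.s.\ nonpositive. The letter $\tau$ denotes a stopping time bounded by $T$.

A \emph{generator} on $D$ is a function $g:\Omega\times[0,T]\times D\times\R^d\to\R$, jointly
measurable for the progressive and Borel $\sigma$-fields, with the following property.
\begin{itemize}
\item \textbf{(2A1)} $g(t,\cdot,\cdot)$ is continuous, and for each compact interval
$J\subset D$ there are nonnegative $\eta\in H^1_1$ and $C\in\C$ such that
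$|g(t,y,z)|\le\eta_t+C_t|z|^2$ on $J\times\R^d$.
\end{itemize}
Assumption (2A1) of \cite{Z} asks for such a bound between any two continuous processes, so it
implies ours. Throughout, $g$ is a generator on $D$.

\begin{definition}
Let $L\in\C_D$. A triple $(Y,Z,K)\in\C_D\times H^2_d\times\A$ is a \emph{supersolution} for
$(g,L)$ on $[0,\tau]$ if, on that interval, $Y\ge L$ and
\begin{equation}\label{eq}
dY_t=-g(t,Y_t,Z_t)\,dt-dK_t+Z_t\cdot dB_t .
\end{equation}
It is a \emph{solution} for $(g,L)$ if also $\int_0^\tau(Y_t-L_t)\,dK_t=0$. The default interval
is $[0,T]$. A solution of the RBSDE$(g,\xi,L)$ is a solution for $(g,L)$ with $Y_T=\xi$. A
solution of the BSDE$(g,\xi)$ is a pair $(Y,Z)\in\C_D\times H^2_d$ that satisfies \eqref{eq} with
$K=0$ and has $Y_T=\xi$.
\end{definition}

The drift in \eqref{eq} is pathwise integrable by (2A1). Since $Y$ determines $Z$ and $K$, we
often speak of $Y$ alone. A solution is \emph{minimal} (\emph{maximal}) in a class if it belongs
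to the class and lies below (above) every solution in the class.

Given $J$, $\eta$ and $C$ as in (2A1), put
\begin{equation}\label{tau}
\tau_j:=T\wedge\inf\Big\{t:\ C_t+\int_0^t\eta_s\,ds\ge j\Big\},\qquad j\ge1 .
\end{equation}
Then $C\le j$ on $[0,\tau_j)$ and $\int_0^{\tau_j}\eta_s\,ds\le j$. Almost surely $\tau_j=T$ for
all large $j$. Hence a process that is a solution on every $[0,\tau_j]$ is a solution on $[0,T]$.

The following classical result is the one that we quote.

\begin{lemma}[{\cite[Theorem 5.2 and Proposition 2.3]{EKPPQ}}]\label{lip}
Let $D=\R$, let $g$ be uniformly Lipschitz in $(y,z)$ with $E\int_0^T|g(t,0,0)|^2dt<\infty$, and
let $L\in\C$ and $\xi\ge L_T$ be bounded. Then the RBSDE$(g,\xi,L)$ has a solution such that
\[
Y_t=\operatorname*{ess\,sup}_{t\le\sigma\le T}
E\Big[\int_t^\sigma g(s,Y_s,Z_s)\,ds+L_\sigma1_{\{\sigma<T\}}+\xi1_{\{\sigma=T\}}\Big|\F_t\Big],
\]
where $\sigma$ ranges over stopping times.
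\end{lemma}

The condition on $g(t,0,0)$ may be replaced by boundedness of $\int_0^T|g(t,0,0)|\,dt$: solve for
$Y_t+\int_0^tg(s,0,0)\,ds$. Also, $T$ may be replaced by $\tau$ if $\xi\ge L_\tau$ is
$\F_\tau$-measurable: use $1_{[0,\tau)}g$ and $L_{\cdot\wedge\tau}$, and note that the formula
gives $Y=\xi$ from time $\tau$ on.

The next two lemmas are proved in the Appendix. The first is a version of the monotone stability
theorem of \cite{K,KLQT}. The second is a version of the existence theorem of \cite{EH11}, for
which we give a direct proof.

\begin{lemma}\label{stab}
Let $L\in\C_D$ take values in a compact interval $J\subset D$. Let $N>0$ be a constant, and let
$\eta\in H^1_1$ be nonnegative with $E\int_0^\tau\eta_t\,dt<\infty$. Let $g_n$ be generators such
that, for $t<\tau$,
\[
|g_n(t,y,z)|\le\eta_t+N|z|^2\ \text{ on }J\times\R^d,\qquad
g_n(t,\cdot,\cdot)\to g(t,\cdot,\cdot)\ \text{ locally uniformly on }J\times\R^d .
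\]
If $Y^n$ is a $J$-valued solution for $(g_n,L)$ on $[0,\tau]$ and $Y^n\le Y^{n+1}$ for all $n$,
then $\lim_nY^n$ is a solution for $(g,L)$ on $[0,\tau]$.
\end{lemma}

\begin{lemma}\label{exist}
Let $L\in\SD$ and $\xi\in L^\infty_D(\F_T)$ with $\xi\ge L_T$. Suppose that $(g,L)$ has a
supersolution $U\in\SD$ with $U_T\ge\xi$. Then the RBSDE$(g,\xi,L)$ has a solution $Y$ that lies
below every supersolution $Y'\in\C_D$ with $Y'_T\ge\xi$. In particular $L\le Y\le U$.
\end{lemma}

\section{Comparison theorems}

This section uses none of the lemmas above. Let $c\in\R$ and $u\in L^1_+[0,T]$, and let $l$ be
positive and continuous on $[c,\infty)$ with $\int_c^\infty dx/l(x)=\infty$. Define
$\varphi=\varphi_{c,u,l}:[0,T]\to[c,\infty)$ by
\[
\int_c^{\varphi(t)}\frac{dx}{l(x)}=\int_t^Tu(s)\,ds .
\]
It is absolutely continuous, with $\varphi'=-u\,l(\varphi)$ and $\varphi(T)=c$.

\begin{proposition}[Maximum principle]\label{max}
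Let $X\in\C$ be bounded above by a constant, with $X_\tau\le c$ and
\[
dX_t=-h_t\,dt-dA_t+V_t\cdot dB_t\quad\text{on }[0,\tau],
\]
where $h\in H^1_1$, $V\in H^2_d$, and $A\in\C$ has finite variation. Suppose that, for some
constant $\kappa\ge0$,
\[
dA\le0\quad\text{and}\quad h\le u\,l(X)+\kappa|V|^2\qquad\text{on }\{X>c\}.
\]
Then $X\le\varphi_{c,u,l}$ on $[0,\tau]$.
\end{proposition}

\begin{proof}
Let $M>c$ be an upper bound of $X$. We must show that
$\int_c^{X_t\vee c}dx/l(x)\le\int_t^Tu(s)\,ds$. This inequality and the hypothesis on $h$ involve
$l$ only on $[c,M]$. Approximating $l$ there uniformly from above, we may assume that $l$ is
positive and $C^1$ on $\R$. Set
\[
H(x):=\int_c^x\frac{dy}{l(y)},\qquad W_t:=H(X_t)-\int_t^Tu(s)\,ds,\qquad
\tilde V:=\frac{V}{l(X)} .
\]
Then $W\le H(M)$, $W_\tau\le0$, and by It\^o's formula
\[
dW=\Big(u-\frac{h}{l(X)}-\frac{l'(X)}2|\tilde V|^2\Big)dt-\frac{dA}{l(X)}+\tilde V\cdot dB .
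\]
On $\{W>0\}$ we have $c<X\le M$. There the finite variation part of $dW$ is at least
$-N|\tilde V|^2dt$, where $N:=\max_{[c,M]}(\kappa l+|l'|/2)$. Take $p:=3+2NH(M)$. The function
$(x^+)^p$ is $C^2$, and the finite variation part of $d(W^+)^p$ is at least
\[
p\,(W^+)^{p-2}\Big(\frac{p-1}2-NW^+\Big)|\tilde V|^2dt\ \ge\ 0 .
\]
So $(W^+)^p$ is a bounded local submartingale on $[0,\tau]$, hence a submartingale. It is
nonnegative and vanishes at $\tau$, so it is zero. Thus $W\le0$.
\end{proof}

The second result compares the reflecting processes where two processes touch. It is well known
in various forms; see \cite{EKPPQ,EH11,Li} and \cite[Proposition 3.1]{Z}.

\begin{proposition}\label{touch}
Let $(Y,Z,K)$ and $(Y',Z',K')$ belong to $\C_D\times H^2_d\times\A$, with $Y'\le Y$. Suppose that
the first satisfies \eqref{eq}, and that $dY'=-h\,dt-dK'+Z'\cdot dB$ with $h\in H^1_1$ and
$h_t\le g(t,Y'_t,Z'_t)$. Then $dK\le dK'$ on $\{Y=Y'\}$.
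\end{proposition}

\begin{proof}
Let $X:=Y-Y'$. Since $X=X^+$, Tanaka's formula shows that $\int_0^\cdot1_{\{X=0\}}dX$ is half the
local time of $X$ at $0$, so it is nondecreasing. Its martingale part therefore vanishes, that
is, $Z=Z'$ on $\{X=0\}$. On that set we thus have $h_t\le g(t,Y_t,Z_t)$ and
\[
0\le\big(h_t-g(t,Y_t,Z_t)\big)dt+dK'_t-dK_t\le dK'_t-dK_t . \qedhere
\]
\end{proof}

\section{Existence and uniqueness of bounded solutions}

In this section $D=\R$ or $D=(0,\infty)$. Let $\mathcal L$ be the class of continuous
$l:\R\to(0,\infty)$ such that $1/l$ has infinite integral on both half-lines. For two processes
$x^1,x^2$ and $\theta\in(0,1)$, write $\Delta_\theta x:=(x^1-\theta x^2)/(1-\theta)$. The
assumptions are labelled as in \cite{Z}, and each part of (4A1) is imposed only where it is named.

\begin{itemize}
\item \textbf{(4A1)} For some $u\in L^1_+[0,T]$, $l\in\mathcal L$, $f\in C_+(D)$ and $c\ge b>0$,
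and for $(y,z)\in D\times\R^d$:
\begin{itemize}
\item[(i)] $g(t,y,0)\le u(t)l(y)$ if $y\ge c$;
\item[(ii)] $g(t,y,0)\ge-u(t)l(y)$ if $y\le-c$;
\item[(iii)] $g(t,y,0)\ge-u(t)|y\ln y|$ if $0<y\le b$;
\item[(iv)] $g(t,y,z)\le u(t)l(y)+f(y)|z|^2$ if $y\ge c$.
\end{itemize}
\item \textbf{(4A2)} There are $\tilde u\in L^1_+[0,T]$, $\tilde l\in\mathcal L$,
$\tilde f\in C_+(D)$, $\tilde h\in C_+(D\times D)$ and $\tilde c>0$ with the following property.
If $y^1,y^2\in\SD$, $z^1,z^2\in H^2_d$, $\theta\in(0,1)$, and $\Delta_\theta y$ takes all its
values in $D$, then on $\{\Delta_\theta y\ge\tilde c\}$
\begin{equation}\label{theta}
\frac{g(t,y^1_t,z^1_t)-\theta g(t,y^2_t,z^2_t)}{1-\theta}
\le\tilde h(y^1_t,y^2_t)\,\tilde u(t)\,\tilde l(\Delta_\theta y_t)
+\tilde f(\Delta_\theta y_t)|\Delta_\theta z_t|^2 .
\end{equation}
\end{itemize}
In \cite{Z}, (4A2) requires in addition a function
$G(t,\Delta_\theta y_t,\Delta_\theta z_t,y^1_t,y^2_t)$ that lies between the two sides of
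\eqref{theta} and itself satisfies (2A1). That assumption implies ours; we have no use for $G$.

All the uniqueness statements will follow from the next proposition.

\begin{proposition}\label{comp}
Assume (4A2). For $i=1,2$, let $(Y^i,Z^i,K^i)\in\SD\times H^2_d\times\A$ satisfy \eqref{eq}. If
$Y^1_T\le Y^2_T$ and $dK^1=0$ on $\{Y^1>Y^2\}$, then $Y^1\le Y^2$.
\end{proposition}

\begin{proof}
Choose constants $a\ge\tilde c$ and $m$ with $Y^1\le a$ and $\tilde h(Y^1,Y^1\wedge Y^2)\le m$.
For $\theta\in(0,1)$, the process
\[
X:=\Delta_\theta Y=Y^1+\frac{\theta}{1-\theta}(Y^1-Y^2)
\]
is bounded, $X_T\le a$, and $\{X>a\}\subset\{Y^1>Y^2\}$. It has the form required in Proposition
\ref{max}, with $A=\Delta_\theta K$, $V=\Delta_\theta Z$ and
$h=\big(g(\cdot,Y^1,Z^1)-\theta g(\cdot,Y^2,Z^2)\big)/(1-\theta)$. On $\{X>a\}$ we have $dK^1=0$,
so $dA\le0$.

Apply (4A2) to $y^1=Y^1$, $y^2=Y^1\wedge Y^2$ and $z^i=Z^i$. This is allowed, because
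$\Delta_\theta y=X\vee Y^1$ takes its values in $D$. On $\{X>a\}$ we have $y^2=Y^2$, so
\[
h\le m\tilde u\,\tilde l(X)+\kappa_\theta|V|^2 ,
\]
where $\kappa_\theta$ is the maximum of $\tilde f$ on $[a,a+\|X\|_\infty]$. Proposition \ref{max}
now gives $Y^1-\theta Y^2\le(1-\theta)\varphi_{a,m\tilde u,\tilde l}$. The function
$\varphi_{a,m\tilde u,\tilde l}$ does not depend on $\theta$. Let $\theta\uparrow1$.
\end{proof}

We come to the theorem on reflected equations.

\begin{theorem}[{\cite[Theorem 4.2]{Z}}]\label{thR}
Assume (4A1)(i), and let $\xi\in L^\infty_D(\F_T)$ and $L\in\SD$ with $\xi\ge L_T$. Then the
RBSDE$(g,\xi,L)$ has a solution that is minimal in $\C_D$, and this solution belongs to $\SD$.
In addition:

(i) under (4A1)(iv), it has a solution that is maximal in $\SD$;

(ii) under (4A2), it has exactly one solution in $\SD$.
\end{theorem}

\begin{proof}
Increase $c$ so that $\xi\le c$ and $L\le c$, and let $\varphi:=\varphi_{c,u,l}$. Denote by $\Y$
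the set of solutions of the RBSDE$(g,\xi,L)$ in $\SD$.

\textbf{Step 1.} \emph{The minimal solution.} The function $\varphi$ satisfies \eqref{eq} with
$Z=0$ and $dK=\big(u\,l(\varphi)-g(t,\varphi,0)\big)dt$, which is nonnegative by (4A1)(i). So
$\varphi$ is a supersolution for every obstacle that lies below it. Lemma \ref{exist} with
$U=\varphi$ gives a solution that is minimal in $\C_D$ and belongs to $\Y$.

\textbf{Step 2.} \emph{Proof of (i).} Let $Y\in\Y$. On $\{Y>c\}$ we have $dK=0$, and $f(Y)$ is
bounded. By (4A1)(iv) and Proposition \ref{max}, $Y\le\varphi$.

Next, any $Y^1,Y^2\in\Y$ have a common upper bound in $\Y$. Indeed, by Lemma \ref{exist} with
$U=\varphi$, the RBSDE$(g,\xi,Y^1\vee Y^2)$ has a solution $(Y,Z,K)$ with $Y\in\SD$. The measure
$dK$ is carried by $\{Y=Y^1\}\cup\{Y=Y^2\}$, so Proposition \ref{touch} gives
\[
dK\le1_{\{Y=Y^1\}}dK^1+1_{\{Y=Y^2\}}dK^2 .
\]
The right side is carried by $\{Y=L\}$. Hence $Y\in\Y$.

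We can therefore choose a nondecreasing sequence in $\Y$ along which $E\int_0^TY_t\,dt$ tends to
its supremum over $\Y$. Take a compact interval $J\subset D$ containing the values of $L$ and
$\varphi$, and apply Lemma \ref{stab} with $g_n=g$ on each $[0,\tau_j]$. It shows that the limit
$\overline Y$ belongs to $\Y$, and $\overline Y$ attains the supremum. Given $Y\in\Y$, take
$Y'\in\Y$ above both $Y$ and $\overline Y$. Then $E\int_0^T(Y'_t-\overline Y_t)\,dt\le0$, so
$Y'=\overline Y$ by continuity. Thus $Y\le\overline Y$.

\textbf{Step 3.} \emph{Proof of (ii).} Let $Y^1,Y^2\in\Y$. On $\{Y^1>Y^2\}$ we have $Y^1>L$, so
$dK^1=0$. Proposition \ref{comp} gives $Y^1\le Y^2$, and by symmetry $Y^1=Y^2$.
\end{proof}

The theorem on equations without reflection is a consequence.

\begin{theorem}[{\cite[Theorem 4.3]{Z}}]\label{thB}
Let $\xi\in L^\infty_D(\F_T)$, and suppose that either

(i) $D=\R$ and (4A1)(i),(ii) hold, or

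(ii) $D=(0,\infty)$ and (4A1)(i),(iii) hold.

\noindent Then the BSDE$(g,\xi)$ has a solution in $\SD$. Under (4A2) it has exactly one solution
in $\SD$.
\end{theorem}

\begin{proof}
We first find a deterministic, absolutely continuous $\psi\in\SD$ with
\begin{equation}\label{sub}
\psi(T)\le\xi,\qquad-\psi'(t)\le g(t,\psi(t),0).
\end{equation}

\textbf{Case (i).} Increase $c$ so that $\xi\ge-c$, and take $\psi:=-\varphi_{c,u,l(-\,\cdot)}$.
Then $\psi\le-c$ and $\psi'=u\,l(\psi)$, so (4A1)(ii) gives \eqref{sub}.

\textbf{Case (ii).} Choose a constant $\beta\in(0,1)$ with $\beta\le b\wedge\xi$, and take
$\psi(t):=\beta^{\exp(\int_t^Tu(s)ds)}$. Then $0<\psi\le b$ and $\psi'=u|\psi\ln\psi|$, so
(4A1)(iii) gives \eqref{sub}.

By Theorem \ref{thR}, the RBSDE$(g,\xi,\psi)$ has a solution $(Y,Z,K)$ with $Y\in\SD$. The
measure $dK$ is carried by $\{Y=\psi\}$. By \eqref{sub}, Proposition \ref{touch} applies to
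$(Y',Z',K')=(\psi,0,0)$ and shows that $dK=0$ on that set. So $K=0$, and $(Y,Z)$ solves the BSDE.
Uniqueness is Proposition \ref{comp} with $K^1=K^2=0$.
\end{proof}

\appendix
\section*{Appendix}
\section{Proofs of Lemmas \ref{stab} and \ref{exist}}

\begin{proof}[Proof of Lemma \ref{stab}]
All processes are considered on $[0,\tau]$. Put $Y:=\lim_nY^n$ and $h^n_t:=g_n(t,Y^n_t,Z^n_t)$.
Add to the sequence the constant solution $(Y^0,Z^0,K^0,h^0):=(\max J,0,0,0)$. For $n,m\ge0$,
write $\delta Y:=Y^n-Y^m$, and similarly $\delta Z$, $\delta K$, $\delta h$. Let
$\Phi(x):=\cosh(32Nx)-1$, so that
\[
N|\Phi'|\le\Phi''/32\qquad\text{and}\qquad\Phi''\ge\Phi''(0)>0 .
\]
The measure $dK^n$ is carried by $\{Y^n=L\}$, where $\delta Y\le0$, and symmetrically for $dK^m$.
Hence $\Phi'(\delta Y)\,d(\delta K)\le0$, and by It\^o's formula
\begin{equation}\label{A1}
\Phi(\delta Y_t)-\int_0^t\Big(\tfrac12\Phi''(\delta Y)|\delta Z|^2
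-|\Phi'(\delta Y)|\,|\delta h|\Big)ds\quad\text{is a local submartingale.}
\end{equation}

\textbf{Step 1.} \emph{Convergence of $Z^n$.} We have
$|\delta h|\le2\eta+3N|Z^n|^2+2N|\delta Z|^2$. Insert this in \eqref{A1}, localize, and take
expectations:
\begin{equation}\label{A2}
\frac7{16}E\int_0^\tau\Phi''(\delta Y)|\delta Z|^2ds
\le E\Phi(\delta Y_\tau)+E\int_0^\tau|\Phi'(\delta Y)|\big(2\eta+3N|Z^n|^2\big)ds .
\end{equation}
With $n=0$, this shows that $(Z^m)$ is bounded in $L^2(dt\times dP)$. Let $Z$ be the weak limit of
a subsequence. Fix $n$ and let $m\to\infty$ along it. Since $\Phi''(\delta Y)$ converges
boundedly, $\Phi''(\delta Y)^{1/2}\delta Z$ converges weakly to $\Phi''(Y^n-Y)^{1/2}(Z^n-Z)$. By
weak lower semicontinuity of the norm and dominated convergence, \eqref{A2} holds with $(Y,Z)$ in
place of $(Y^m,Z^m)$. Now use $|Z^n|^2\le2|Z^n-Z|^2+2|Z|^2$ and $6N|\Phi'|\le\frac3{16}\Phi''$:
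\[
\frac{\Phi''(0)}4E\int_0^\tau|Z^n-Z|^2ds
\le E\Phi(Y^n_\tau-Y_\tau)+E\int_0^\tau|\Phi'(Y^n-Y)|\big(2\eta+6N|Z|^2\big)ds .
\]
The right side tends to $0$ by dominated convergence. So $Z^n\to Z$ in $L^2(dt\times dP)$.

\textbf{Step 2.} \emph{The limit equation.} It follows that $h^n\to g(\cdot,Y,Z)$ in measure.
The bounds $\eta+N|Z^n|^2$ are uniformly integrable, so the convergence holds in
$L^1(dt\times dP)$. Let $M$ bound $|\Phi'|$ on $J-J$. By \eqref{A1}, the nonnegative process
$\Phi(\delta Y_t)+M\int_0^t|\delta h|\,ds$ is a local submartingale. It is dominated by an
integrable variable, so it is a submartingale, and its expectation at $\tau$ tends to $0$ as
$n,m\to\infty$. By Doob's inequality, $Y^n\to Y$ uniformly in probability, and $Y$ is continuous.
Consequently
\[
K^n_t=Y^n_0-Y^n_t-\int_0^th^n_s\,ds+\int_0^tZ^n_s\cdot dB_s
\]
converges uniformly in probability to some $K\in\A$, and $(Y,Z,K)$ satisfies \eqref{eq}. Clearly
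$Y\ge L$. Along a subsequence, $Y^n$ and $K^n$ converge uniformly a.s., so
$\int_0^\tau(Y-L)\,dK=\lim\int_0^\tau(Y^n-L)\,dK^n=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
Take a compact interval $J\subset D$ containing the values of $L$ and $U$, and the corresponding
times $\tau_j$ of \eqref{tau}. Put $\xi_j:=\xi1_{\{\tau_j=T\}}+L_{\tau_j}1_{\{\tau_j<T\}}$.

\smallskip
\emph{Claim. There is a solution $Y^j$ for $(g,L)$ on $[0,\tau_j]$, with $Y^j_{\tau_j}=\xi_j$,
that lies below every supersolution $Y'$ on $[0,\tau_j]$ with $Y'_{\tau_j}\ge\xi_j$.}
\smallskip

\textbf{Step 1.} \emph{The claim implies the lemma.} The processes $Y^{j+1}$, $U$, and all
supersolutions $Y'$ on $[0,T]$ with $Y'_T\ge\xi$, are at least $\xi_j$ at time $\tau_j$. So
$L\le Y^j\le Y^{j+1}\le U\wedge Y'$ on $[0,\tau_j]$. By Lemma \ref{stab}, applied to
$(Y^j)_{j\ge i}$, the limit $Y:=\lim_jY^j$ is a solution on each $[0,\tau_i]$, hence on $[0,T]$.
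It satisfies $Y_T=\xi$ and $Y\le Y'$.

\textbf{Step 2.} \emph{A change of variable.} Fix $j$, write $\tau:=\tau_j$, and let
$F(y):=-e^{-2jy}$. Define a generator $\hat g$ on the interval $F(D)$ by
\[
\hat g\big(t,F(y),F'(y)z\big):=F'(y)\big(g(t,y,z)+j|z|^2\big).
\]
By It\^o's formula, the map $(Y,Z,K)\mapsto\big(F(Y),F'(Y)Z,\int_0^\cdot F'(Y)\,dK\big)$ is an
order-preserving bijection from the supersolutions for $(g,L)$ onto those for $(\hat g,F(L))$, and
likewise for solutions. For $t<\tau$ and $y\in J$ we have
$-\eta_t\le g(t,y,z)+j|z|^2\le\eta_t+2j|z|^2$. Replacing all the data by their images, and $\eta$
by a constant multiple, we may thus assume in proving the claim that, for some constant $N>0$,
\[
-\eta_t\le g(t,y,z)\le\eta_t+N|z|^2\qquad\text{for }t<\tau,\ (y,z)\in J\times\R^d,
\]
where $\int_0^\tau\eta_t\,dt$ is bounded.

\textbf{Step 3.} \emph{Approximation from below.} For $t<\tau$ and $(y,z)\in\R\times\R^d$, set
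\[
g_n(t,y,z):=n\wedge\inf_{(y',z')\in J\times\R^d}\big\{g(t,y',z')+n|y-y'|+n|z-z'|\big\}.
\]
The infimum may be taken over a countable dense set, so $g_n$ is measurable. It is $n$-Lipschitz
in $y$ and in $z$, nondecreasing in $n$, and $-\eta\le g_n\le n$. On $J\times\R^d$ it increases to
$g$, locally uniformly by Dini's theorem. By Lemma \ref{lip} and the remarks after it, there is a
real-valued solution $(y^n,z^n,k^n)$ for $(g_n,L)$ on $[0,\tau]$ with $y^n_\tau=\xi_j$ and
$y^n\le\max J+nT$.

Let $(Y',Z',K')$ be a supersolution on $[0,\tau]$ for $(g',L)$, where $g'$ is some generator, and
suppose that
\begin{equation}\label{A3}
Y'_\tau\ge\xi_j\qquad\text{and}\qquad
g'(t,Y'_t,Z'_t)\ge g_n(t,Y'_t,Z'_t)\ \text{ on }\{Y'<y^n\}.
\end{equation}
We show that $y^n\le Y'$. Put $X:=y^n-Y'$ and $V:=z^n-Z'$, and let $\varepsilon>0$. The process
$X$ is bounded above and $X_\tau\le0$. On $\{X>\varepsilon\}$ we have $y^n>L$, so
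$d(k^n-K')\le0$, and
\[
g_n(t,y^n_t,z^n_t)-g'(t,Y'_t,Z'_t)\le nX_t+n|V_t|\le2nX_t+\frac n\varepsilon|V_t|^2 .
\]
Proposition \ref{max}, with $c=\varepsilon$, $u=2n$ and $l(x)=x$, gives $X\le\varepsilon e^{2nT}$.
Let $\varepsilon\downarrow0$.

We apply this comparison three times. First, \eqref{A3} holds for $Y'=U$, so $y^n\le U$ and $y^n$
is $J$-valued. Second, it holds for $Y'=y^{n+1}$, so $y^n\le y^{n+1}$. Third, it holds for every
$Y'$ in the claim, because $Y'\in J$ on $\{Y'<y^n\}$; so $y^n\le Y'$. By Lemma \ref{stab},
$Y^j:=\lim_ny^n$ is a solution for $(g,L)$ on $[0,\tau]$, and it has the properties claimed.
\end{proof}

\end{document}
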